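\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Ferromagnetic Order in the Cubic Random Anisotropy Model\\ at Any Anisotropy Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The random anisotropy model with a cubic distribution of easy axes is studied on the lattice, without replicas or perturbation series. We prove that it is ferromagnetic at low temperature in every dimension $d\ge2$, for every number $m\ge2$ of spin components and every anisotropy strength $0<D<\infty$. The components order simultaneously, and there are exactly $2^m$ stationary ground configurations. For strong anisotropy the Curie temperature is of order $J(J/D)^{k-1}$, where $k$ is the least range at which sites of density $1/m$ percolate, provided $1/m$ is not exactly a percolation threshold. For $d=m=2$ the transition is shown to have no latent heat.
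\end{abstract}

\section{Introduction}

Most of what is known about phase transitions in disordered magnets comes from the renormalization group (RG). An accessible stable fixed point gives the exponents of a continuous transition. It does not show that a given lattice model orders, at what temperature it does so, or whether the transition is continuous. For random fields, the domain argument of Imry and Ma \cite{IM} has become a theorem \cite{AW}. For random anisotropy much less has been proved.

The random anisotropy model (RAM) of amorphous rare-earth alloys \cite{HPZ} is
\begin{equation}
{\cal H}=-J\sum_{\langle xy\rangle}S_x\cdot S_y-D\sum_x(n_x\cdot S_x)^2,\qquad J,D>0. \label{H}
\end{equation}
The $S_x$ are unit vectors in $\mathbb R^m$, the first sum runs over the bonds of $\mathbb Z^d$, and the axes $n_x$ are independent and quenched. We take them along the coordinate directions $e_1,\dots,e_m$:
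\begin{equation}
n_x=\pm e_{c(x)},\qquad {\rm Prob}\,[c(x)=a]=p_a>0. \label{dist}
\end{equation}
We call $c(x)$ the colour of $x$. The cubic distribution is $p_a=1/m$. Unequal $p_a$ describe alloys with competing anisotropies \cite{AF}.

The RG study of the RAM goes back to Aharony \cite{Ah} and to Mukamel and Grinstein \cite{MG}. From resummed two-loop series, Dudka, Folk and Holovatch \cite{DFH} concluded that isotropically distributed axes give no second-order transition, whereas the cubic distribution gives a ferromagnetic transition of diluted Ising type for every $m$. Calabrese, Pelissetto and Vicari \cite{CPV} confirmed the cubic fixed point at five loops and also related the limit $D=\infty$ to the diluted Ising model. Their conclusion is conditional on the transition being continuous. More general distributions are considered in Ref.~\cite{SDFH}.

The ordered phase itself has been treated approximately. Second-order perturbation theory in $D/J$ favours the body diagonals \cite{BMS}, and the fully connected model with $m=2$ has a canted phase at every finite $D$ \cite{SB}. The closest rigorous results known to us concern the order induced in the XY model by a weak uniaxial random field \cite{Cr}.

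Here we prove that the model (\ref{H}), (\ref{dist}) has a ferromagnetic transition for all $d\ge2$, $m\ge2$ and $0<D<\infty$. This includes cases, such as $d=m=2$, in which neither the pure model nor the model with $D=\infty$ is magnetized at any positive temperature. We also find the ground states, determine the order of magnitude of the Curie temperature at large $D$, and exclude a latent heat for $d=m=2$. We do not derive critical exponents, and we do not treat isotropically distributed axes.

\section{General case}\label{gen}

Put $J=1$ and $\beta=1/T$. An overbar denotes the average over colours, and lattice distances are graph distances. For a cube $\Lambda$ with fixed spins $\xi$ outside it, ${\cal H}_\Lambda$ contains the sites of $\Lambda$ and the bonds meeting $\Lambda$. Thermal probabilities and averages are written $P^\xi_\Lambda$ and $\langle\cdot\rangle^\xi_\Lambda$. We write $\xi\ge0$ if all components of all boundary spins are nonnegative.

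Let $f(T,h)$ be the quenched free energy per site in a uniform field $h$. It is concave in $h$ and independent of $\xi$. The spontaneous magnetization and the ordering temperature of component $a$ are
\[
M_a(T)=\lim_{t\downarrow0}\frac{f(T,0)-f(T,te_a)}{t},\qquad T_a=\sup\{T:M_a(T)>0\}.
\]
For the cubic distribution all $T_a$ equal the Curie temperature $T_c$. Along any sequence of growing cubes,
\begin{equation}
\limsup\frac1{|\Lambda|}\sum_{x\in\Lambda}\overline{\langle S^a_x\rangle^\xi_\Lambda}\ \le\ M_a\ \le\
\liminf\frac1{|\Lambda|}\sum_{x\in\Lambda}\overline{\sup_\xi|\langle S^a_x\rangle^\xi_\Lambda|}. \label{M}
\end{equation}
The first bound is Jensen's inequality. For the second, fill the lattice with copies of $\Lambda$ separated by corridors of width one, and condition on the corridor spins. In each copy use $\ln\langle e^{\beta tX}\rangle\le\beta t\langle X\rangle+(\beta t|\Lambda|)^2/2$ with $X=\sum_\Lambda S^a_x$, and let $t\downarrow0$. The corridors contribute at most their volume fraction.

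We separate signs from moduli, as in Refs.~\cite{ineq,Wolff}. Write $S^a_x=\sigma^a_xu^a_x$, where $\sigma^a_x=\pm1$ and $u_x$ lies in the closed positive orthant $\Sigma$ of the unit sphere. The anisotropy does not depend on the signs. Given $u$, the fields $\sigma^1,\dots,\sigma^m$ are therefore independent Ising ferromagnets with couplings
\[
K^a_{xy}=\beta u^a_xu^a_y .
\]
Given $S$, declare each bond with $\sigma^a_x=\sigma^a_y$ to be $a$-open with probability $1-e^{-2K^a_{xy}}$, independently. Let $C^a_x$ be the event that an $a$-open path joins $x$ to the outside of $\Lambda$. We use two standard properties of this representation \cite{FK}.
\begin{itemize}
\item[(A)] Clusters that do not reach the outside have symmetric signs. Hence $|\langle S^a_x\rangle|\le P(C^a_x)$. If $\xi\ge0$, then $\sigma^a_x=1$ on $C^a_x$ and $\langle S^a_x\rangle=\langle u^a_x1_{C^a_x}\rangle$.
\item[(B)] If $\xi\ge0$, then given $u$ the $a$-open bonds stochastically dominate independent bonds that are open with probability $\tanh K^a_{xy}\ge1-2e^{-2K^a_{xy}}$.
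\end{itemize}

The first lemma says that summing over the signs changes the local law of $u$ by a factor that does not depend on the temperature.

\begin{lemma}\label{L1}
Let $\xi\ge0$ and $B\subset\Lambda$. Given $u$ outside $B$, the law of $u$ in $B$ is at most $2^{2dm|B|}$ times the probability measure $\nu_B\propto e^{-\beta{\cal H}_B(u)}du$ on $\Sigma^B$.
\end{lemma}

\begin{proof}
The density of $u$ is proportional to $e^{-\beta{\cal H}_\Lambda(u)}\prod_aY(K^a)$, where
\[
Y(K)=\sum_\sigma\exp\sum_{\langle xy\rangle}K_{xy}(\sigma_x\sigma_y-1)
\]
and $\sigma=1$ outside $\Lambda$. By Griffiths' inequalities,
\[
0\le-\frac{\partial\ln Y}{\partial K_{xy}}=1-\langle\sigma_x\sigma_y\rangle\le1-\tanh K_{xy}.
\]
Since $\int_0^\infty(1-\tanh K)\,dK=\ln2$, any change of one coupling changes $Y$ by a factor of at most $2$. At most $2dm|B|$ couplings depend on $u$ in $B$.
\end{proof}

Next we use rare regions, in the spirit of Griffiths \cite{Gr}. Fix an integer $r>2d/D$. Call a cube \emph{complete} if, for every $a$, it contains a cube of side $r$ all of whose sites have colour $a$.

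\begin{lemma}\label{L2}
Let $B$ be a complete cube of side $\ell$, with arbitrary spins in $\Sigma$ outside it.

(i) Every minimizer of ${\cal H}_B$ on $\Sigma^B$ has $u^a_x>0$ for all $x\in B$ and all $a$.

(ii) There are $\delta,\gamma,C>0$, depending only on $\ell,d,m,D$, such that
\[
\nu_B\big(\min_{x\in B,\,a}u^a_x\le\delta\big)\le Ce^{-\gamma\beta}.
\]
\end{lemma}

\begin{proof}
(i) Let $Q\subset B$ be a cube of side $r$ and colour $a$. Replace the minimizer by $e_a$ on $Q$. The bonds inside $Q$ do not gain energy, and each of the $2dr^{d-1}$ bonds leaving $Q$ gains at most $1$. Minimality gives
\begin{equation}
D\sum_{x\in Q}\big[1-(u^a_x)^2\big]\le2dr^{d-1}. \label{Q}
\end{equation}
As $r>2d/D$, the component $u^a$ does not vanish identically. Suppose that $u^a_x=0$ at some $x\in B$ which has a neighbour with $u^a_y>0$. Replacing $u_x$ by $u_x\cos t+e_a\sin t$ changes the energy by $-t\sum_{y\sim x}u^a_y+O(t^2)$. This is negative for small $t>0$, a contradiction. Since $B$ is connected, (i) follows.

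(ii) Let $g$ be ${\cal H}_B$ minus its minimum over $\Sigma^B$. It is a continuous function of the spins in and adjacent to $B$, which range over a compact set. By (i), $\min u^a_x\ge2\delta$ on $\{g=0\}$ for some $\delta>0$. Hence $g\ge2\gamma$ on $\{\min u^a_x\le\delta\}$ for some $\gamma>0$. By uniform continuity, the set $\{g\le\gamma\}\subset\Sigma^B$ has normalized measure at least some $1/C>0$, whatever the outside spins. This gives the bound. The constants can be chosen uniformly because $B$ has finitely many colourings.
\end{proof}

\begin{theorem}\label{T1}
Let $d\ge2$, $m\ge2$, $0<D<\infty$ and $0<\epsilon<1$. There are an integer $\ell$ and $\delta,T_0>0$ with the following property. If $T<T_0$, $s\in\{\pm1\}^m$, $\xi\equiv s/\sqrt m$ and the side of $\Lambda$ is a multiple of $\ell$, then for every $x\in\Lambda$
\begin{equation}
\overline{P^\xi_\Lambda\big(s_aS^a_x\ge\delta\ \text{for all }a\big)}\ge1-\epsilon. \label{order}
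\end{equation}
At these temperatures $M_a\ge\delta(1-\epsilon)$ for all $a$, and for the cubic distribution $M_a\ge1/m-\epsilon$. Moreover $0<T_a\le4d$.
\end{theorem}

\begin{proof}
Each reflection $S^a\to-S^a$ is a symmetry at fixed colours, so take $s=(1,\dots,1)$. Let $\eta>0$ be small. Choose $\ell$ so that a cube of side $\ell$ is complete with probability at least $1-\eta$, and take $\delta\le m^{-1/2}$ as in Lemma \ref{L2}. Divide $\Lambda$ into blocks of side $\ell$, and assign each bond meeting $\Lambda$ to one block that it meets. A block is \emph{faulty} if one of the following holds:
\begin{enumerate}
\item it is not complete;
\item it is complete, and $u^a_y\le\delta$ for some $a$ and some site $y$ in it;
\item for some $a$, a bond assigned to it has $K^a\ge\beta\delta^2$ and is not $a$-open.
\end{enumerate}
For large $\beta$, the probability that $n$ given blocks all have a fault of a given type is at most $\eta^n$. For type 1 this follows from independence. For type 2 it follows from Lemmas \ref{L1} and \ref{L2} by successive conditioning. For type 3, (B) gives the bound $(4dm\ell^de^{-2\beta\delta^2})^n$. Among $n$ faults some type occurs at least $n/3$ times. So $n$ given blocks are all faulty with probability at most $q^n$, where $q=3\eta^{1/3}$.

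A bond is $a$-open for all $a$ if each of its ends lies in a non-faulty block or outside $\Lambda$. Consider a two-dimensional layer of blocks through the block of $x$. Suppose no chain of non-faulty blocks joins this block to the outside. Then either it is faulty, or it is surrounded in the layer by a circuit of faulty blocks, diagonal steps being allowed. This has probability at most $\sum_{n\ge1}n(8q)^n$, which is less than $\epsilon$ for small $\eta$.

With probability at least $1-\epsilon$, therefore, all the events $C^a_x$ occur and all $u^a_x\ge\delta$. By (A) and (\ref{M}) this proves (\ref{order}) and $M_a\ge\delta(1-\epsilon)$. For the cubic distribution, permutation symmetry gives
\[
\overline{\langle S^a_x\rangle}\ge\overline{\langle u^a_x\rangle}-\epsilon\ge\overline{\langle(u^a_x)^2\rangle}-\epsilon=1/m-\epsilon .
\]

Finally, given $S$, bonds are $a$-open independently with probability at most $2\beta$. For $T>4d$, counting paths shows that $P(C^a_x)$ decays exponentially in the distance from $x$ to the outside, uniformly in $\xi$. Then $M_a=0$ by (\ref{M}).
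\end{proof}

For $\epsilon<1/2$, (\ref{order}) distinguishes $2^m$ phases, one for each orthant. For the cubic distribution their averaged magnetizations lie along the body diagonals, by symmetry.

At zero temperature this list is complete. A \emph{stationary state} is a translation invariant joint law of colours and spins in which the colours are distributed as in (\ref{dist}). It is a \emph{ground state} if it minimizes the mean energy per site, $E$.

\begin{theorem}\label{T2}
There is a translation covariant function $u^*$ of the colours, with all components positive, such that every ground state is concentrated on the $2^m$ configurations $S^a_x=s_au^{*a}_x$, $s\in\{\pm1\}^m$. Each of these configurations defines a ground state.
\end{theorem}

\begin{proof}
A ground state exists by compactness. Taking moduli does not raise $E$, so there is one, $u$, with values in $\Sigma$. Almost surely $u$ minimizes ${\cal H}_B$ in every cube $B$. Otherwise one could lower $E$ by inserting minimizers in a periodic array of non-adjacent translates of $B$ and averaging over translations. Every site lies in some complete cube, so all $u^a_x>0$ by Lemma \ref{L2}. The equations for an interior minimum are
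\begin{equation}
\sum_{y\sim x}u^a_y+2D\,1_{c(x)=a}\,u^a_x=\lambda_xu^a_x. \label{EL}
\end{equation}
Multiplying by $u^a_x$ and summing over $a$ shows that $\lambda_x$ is bounded and has mean $-2E(u)$. In particular, the ratios $u^a_y/u^a_x$ are bounded for neighbouring sites.

Take any stationary state $S$, sampled independently of $u$ given the colours, and put $\phi^a_x=S^a_x/u^a_x$. This is the classical ground-state substitution; compare Ref.~\cite{BO}. Expanding the square, and using stationarity, (\ref{EL}) and $|S_0|=1$, we obtain
\[
\frac14\,\mathbb E\sum_{y\sim0}\sum_au^a_0u^a_y(\phi^a_0-\phi^a_y)^2
=\mathbb E\Big[\frac{\lambda_0}2-D(S^{c(0)}_0)^2-\frac12\sum_{y\sim0}S_0\cdot S_y\Big]=E(S)-E(u).
\]
If $S$ is a ground state, each $\phi^a_x$ therefore equals a constant $s_a$, and $\sum_as_a^2(u^a_x)^2=1$ for all $x$. There are arbitrarily large cubes of colour $a$, so by (\ref{Q}) $u_x$ comes arbitrarily close to $e_a$. Thus $s_a^2=1$. Choosing for $S$ a conditionally independent copy of $u$ shows that $u$ is a function $u^*$ of the colours. The last assertion follows from reflection symmetry.
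\end{proof}

\section{Strong anisotropy case}\label{strong}

At $D=\infty$ the model splits into $m$ site-diluted Ising models. If colour $a$ does not percolate, component $a$ cannot order in this limit. At finite $D$ its order must then be carried across sites of other colours, and this sets the scale of $T_a$.

Let $\pi_k$ be the site percolation threshold of $\mathbb Z^d$ when all sites at distance at most $k$ are regarded as adjacent, and put $\pi_0=1$. The sequence $\pi_k$ is non-increasing and tends to zero.

\begin{theorem}\label{T3}
Let $d\ge2$, $m\ge2$ and $k\ge1$. There are $C_1,C_2,D_1>0$, depending only on $d,m,k,p_a$, such that for $D\ge D_1$:

(i) if $p_a>\pi_k$, then $M_a(T)>0$ for all $T\le C_1D^{1-k}$;

(ii) if $p_a<\pi_{k-1}$, then $M_a(T)=0$ for all $T\ge C_2D^{1-k}$.

\noindent In particular, for the cubic distribution with $\pi_k<1/m<\pi_{k-1}$, and with $J$ restored,
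\begin{equation}
C_1J(J/D)^{k-1}\le T_c\le C_2J(J/D)^{k-1}. \label{Tc}
\end{equation}
\end{theorem}

We first need the fluctuations of a single spin. Put $\rho=(\beta D)^{-1/2}$.

\begin{lemma}\label{L3}
Let $D\ge2d$, and let $h\in\mathbb R^m$ have nonnegative components and $|h|\le2d$. Let $\nu\propto e^{\beta\Phi(u)}du$ on $\Sigma$, where $\Phi(u)=D(u^c)^2+h\cdot u$. There is $v\in\Sigma$ with
\[
v^c\ge\frac12,\qquad \frac{h^a}{4D}\le v^a\le\frac{h^a}{2D}\quad(a\ne c),
\]
such that $\nu(|u-v|>R\rho)\to0$ as $R\to\infty$, uniformly in $\beta$, $D$ and $h$.
\end{lemma}

\begin{proof}
Let $\perp$ denote the components other than $c$. For $\kappa\ge0$ define $v\in\Sigma$ by $v^\perp=h^\perp/(2D+\kappa)$. Then $|v^\perp|\le1/2$ and $v^c\ge\sqrt3/2$. By continuity, $\kappa v^c=h^c$ for some $\kappa\in[0,4d]$. For this $\kappa$ the stated bounds on $v$ hold, and completing the square gives
\[
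\Phi(v)-\Phi(u)=D|u^\perp-v^\perp|^2+\tfrac12\kappa|u-v|^2 .
\]
Also $|u^c-v^c|=\big||u^\perp|^2-|v^\perp|^2\big|/(u^c+v^c)\le\sqrt3\,|u^\perp-v^\perp|$. Hence
\[
\frac{|u-v|^2}{4\rho^2}\le\beta[\Phi(v)-\Phi(u)]\le\frac{2|u-v|^2}{\rho^2}.
\]
A ball in $\Sigma$ of radius $t\le1$ has measure comparable to $t^{m-1}$. For $\rho\le1$ the probability in question is therefore at most $C(m)\sum_{j\ge0}(R+j+1)^{m-1}e^{-(R+j)^2/4}$. For $\rho>1$ and $R\ge2$ it is zero.
\end{proof}

We also use the theorem of Liggett, Schonmann and Stacey \cite{LSS}. Suppose each site belongs to a random set with conditional probability at most $\eta$, given the set beyond a fixed distance from that site. Then the set is dominated by independent sites of a density that tends to zero with $\eta$. Applying this twice gives the following.
\begin{itemize}
\item[(C)] Let a set of sites satisfy this hypothesis. Given that set, let a set of bonds be dominated by independent bonds of density $\eta$. Then the sites within distance $k+1$ of either set are dominated by independent sites of density $\eta'$, where $\eta'\to0$ as $\eta\to0$.
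\end{itemize}
We apply (C) at fixed colours, with bounds that do not depend on them. The dominating sites can thus be taken independent of the colours. Below, $D\ge2d$, ``open'' means $a$-open, and $g_x=\sum_{y\sim x}u^a_y$.

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Take $\xi\equiv e_a$. Choose $\eta$ so that $p_a(1-\eta')>\pi_k$. Call $x\in\Lambda$ \emph{regular} if
\[
u^a_x\ge\frac12-R\rho\quad\text{when }c(x)=a,\qquad
u^a_x\ge\frac{g_x}{4D}-R\rho\quad\text{when }c(x)\ne a .
\]
By Lemmas \ref{L1} and \ref{L3} we can fix $R$ so that, given all other moduli, $x$ is irregular with probability at most $\eta$. The regularity of sites at distance at least $2$ from $x$ does not depend on $u_x$. So the irregular sites satisfy the hypothesis of (C).

Let $\beta\ge bD^{k-1}$, with $b$ so large that $Rb^{-1/2}\le8^{-k}/4$ and $2\exp(-8^{-k}b)\le\eta$. Then
\begin{equation}
R\rho\le\tfrac14(8D)^{-i}\qquad(0\le i\le k/2). \label{rho}
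\end{equation}
A bond \emph{fails} if it is not open although $K^a\ge8^{-k}b/2$. By (B), given $u$, the failed bonds are dominated by independent bonds of density $\eta$. Call a site \emph{sound} if no irregular site or failed bond lies within distance $k+1$ of it. By (C), the sound sites of colour $a$ dominate independent sites of density $p_a(1-\eta')$. Any $x\in\Lambda$ therefore lies in an infinite range-$k$ cluster of such sites with probability at least some $\theta>0$, independent of $x$ and $\Lambda$.

On this event, follow the cluster from $x$ to infinity, join successive sites by shortest lattice paths, and stop on first leaving $\Lambda$. Each piece $x_0,\dots,x_j$ has $j\le k$. Its sites in $\Lambda$ are regular, and $u^a\ge1/4$ at both ends. Induction from each end, using (\ref{rho}), gives
\[
u^a_{x_i}\ge\tfrac14(8D)^{-\min(i,\,j-i)}.
\]
The exponents at $x_i$ and $x_{i+1}$ add up to at most $i+(j-i-1)\le k-1$. Every bond of the piece thus has
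\[
K^a\ge\tfrac1{16}\beta(8D)^{1-k}\ge8^{-k}b/2 ,
\]
and it is open because it does not fail. So $C^a_x$ occurs and $u^a_x\ge1/4$. By (A) and (\ref{M}), $M_a\ge\theta/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Now $\xi$ is arbitrary and may depend on the colours. Let $\eta>0$ be small. Call $x\in\Lambda$ \emph{tame} if $c(x)=a$ or $u^a_x\le g_x/(2D)+R\rho$. Given all the other spins, the law of $u_x$ is at most $2^m$ times the measure of Lemma \ref{L3} with $h^i=|\sum_{y\sim x}S^i_y|$. This is because $e^{|t|}\le2\cosh t\le2e^{|t|}$. As $h^a\le g_x$, we can fix $R$ so that $x$ is tame with conditional probability at least $1-\eta$.

Let $t_x$ be the distance from $x$ to the nearest site of colour $a$. If $j\le t_x$ and all sites within distance $j$ of $x$ are tame, then
\begin{equation}
u^a_x\le(d/D)^j+2R\rho . \label{up}
\end{equation}
This follows by induction on $j$, since $d/D\le1/2$.

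Call a bond $xy$ \emph{rigid} if $t_x+t_y\le k-2$. For any other bond, $|t_x-t_y|\le1$ allows us to label the ends so that $t_x\ge i=\lfloor(k-1)/2\rfloor$ and $t_y\ge j=\lceil(k-1)/2\rceil$. Here $i+j=k-1$ and $i,j\ge k/2-1$. Let $\beta\le bD^{k-1}$, so that $\beta\rho\le\sqrt b\,D^{k/2-1}$, while $\beta\rho^2=1/D$. If all sites within distance $k$ of a non-rigid bond are tame, (\ref{up}) gives
\[
K^a_{xy}\le K_1:=d^k\big(b+4R\sqrt b\,\big)+4R^2/D .
\]
Take $b$ small and $D_1$ large, so that $2K_1\le\eta$. Given $S$, the open bonds with $K^a\le K_1$ are dominated by independent bonds of density $\eta$. Mark every site within distance $k+1$ of such a bond or of a site of $\Lambda$ that is not tame. Away from a boundary layer of width $k+1$, each open bond is rigid or has a marked end. By (C), for an upper bound on $P(C^a_x)$ we may take the marks to be independent, of density $\eta'$. This bound does not depend on $\xi$.

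For $k=1$ there are no rigid bonds. For $k\ge2$, choose for each $x$ a nearest site $z(x)$ of colour $a$. If $xy$ is rigid, then $z(x)$ and $z(y)$ are at distance at most $k-1$. A path of rigid bonds therefore stays within distance $k$ of a single range-$(k-1)$ cluster of colour $a$. For $p_a<\pi_{k-1}$ the diameter of such a cluster has an exponential tail \cite{sharp}.

Divide the lattice into blocks of side $L\ge k+2$. Call a block \emph{crossed} if a path of bonds, each rigid or with a marked end, leads from it to distance $L$. This has probability at most $CL^de^{-\gamma L}+(4L)^d\eta'$ for some $C,\gamma>0$. It can be made as small as we wish by choosing first $L$ and then $\eta$. Crossings of blocks more than a fixed number of blocks apart are independent, and a long path gives a long chain of crossed blocks. Counting chains shows that
\[
\overline{\sup_\xi P^\xi_\Lambda(C^a_x)}\le C'\exp[-\gamma'\,{\rm dist}(x,\Lambda^c)]
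\]
with $\gamma'>0$. By (A) and (\ref{M}), $M_a=0$.
\end{proof}

Known thresholds make (\ref{Tc}) explicit \cite{thr}.
\begin{itemize}
\item On the square lattice $\pi_1>1/2$, and the matching relation gives $\pi_2\le1-\pi_1<1/2$. So $T_c$ is of order $J^2/D$ for $d=m=2$.
\item For $d\ge3$ one has $\pi_1<1/2$, so $T_c$ is of order $J$ for $m=2$. The same holds for $d=m=3$ if one accepts the numerical value $\pi_1\approx0.311$ \cite{Ball}.
\item For $m\ge2d$ one has $1/m<1/(2d-1)\le\pi_1$, so $T_c$ is at most of order $J^2/D$.
\end{itemize}
For unequal concentrations with $p_{a'}<\pi_k<p_a$ and large $D$, the theorem gives separate transitions. In the range $C_2D^{-k}<T<C_1D^{1-k}$, component $a$ is ordered and component $a'$ is not.

\section{Planar case}\label{planar}

For $d=m=2$ we can also obtain information at the transition itself. We start from the rounding argument of Aizenman and Wehr \cite{AW}. It controls the single-site quantity to which the disorder couples, and a further step is needed to reach the energy.

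\begin{theorem}\label{T4}
Let $d=m=2$ and $0<D<\infty$. At every $T>0$, almost surely, the correlations $\langle S^a_xS^a_y\rangle$ have the same infinite-volume limit for $\xi\equiv e_1$ and for $\xi\equiv e_2$. The free energy $f(T,0)$ is continuously differentiable for all $T>0$.
\end{theorem}

\begin{proof}
We use the following inequalities for plane rotators \cite{ineq}. Let the Boltzmann weight be $\exp[P_1(S^1)+P_2(S^2)]$, where $P_1,P_2$ are polynomials with nonnegative coefficients. Then two monomials in the same component have nonnegative covariance, and two monomials in different components have nonpositive covariance. Sites may be repeated in a monomial.

Let $\mu^+_\Lambda$ and $\mu^-_\Lambda$ be the Gibbs measures for $\xi\equiv e_1$ and $\xi\equiv e_2$. A boundary spin acts as a field, and fixing a spin amounts to an infinite field. So for a monomial $W$ in $S^1$, the expectation $\mu^+_\Lambda(W)$ decreases with $\Lambda$, the expectation $\mu^-_\Lambda(W)$ increases, and their limits satisfy
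\begin{equation}
\mu^+(W)\ge\mu^-(W). \label{mono}
\end{equation}
The limits are translation covariant. For monomials in $S^2$ the roles of $+$ and $-$ are exchanged.

\emph{Step 1: $V_x=(S^1_x)^2$ has the same law under $\mu^+$ and $\mu^-$.} Let $\Lambda$ have side $L$, and let $G=\ln Z^+_\Lambda-\ln Z^-_\Lambda$. Then $|G|\le8\beta L$. Changing $c(x)$ from $2$ to $1$ increases $G$ by
\[
\ln\frac{\mu^+_\Lambda(e^{2\beta DV_x})}{\mu^-_\Lambda(e^{2\beta DV_x})}\ \ge\
I_x:=\ln\frac{\mu^+(e^{2\beta DV_x})}{\mu^-(e^{2\beta DV_x})}\ \ge0 ,
\]
where all measures are taken with $c(x)$ set to $2$. The $I_x$ form a bounded stationary ergodic field.

Let $\mathbb E_q$ be the average in which colour $1$ has probability $q$ in $\Lambda$ and $p_1$ elsewhere. Then $\frac{d}{dq}\mathbb E_qG\ge\mathbb E_q\sum_{x\in\Lambda}I_x$. Fix $t>0$. For $p_1\le q\le p_1+t/L$, the density of this law relative to the original one has second moment at most $\exp(t^2/p_1p_2)$. The $L^2$ ergodic theorem and the Cauchy--Schwarz inequality give $L^{-2}\,\mathbb E_q\sum_{x\in\Lambda}I_x\to\overline{I_0}$, uniformly in such $q$. Integrating over $q$,
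\[
16\beta L\ge tL\big(\overline{I_0}-o(1)\big).
\]
As $t$ is arbitrary, $I_x=0$ almost surely. Expanding the exponentials and using (\ref{mono}) term by term, we get $\mu^+(V_x^n)=\mu^-(V_x^n)$ for all $n$. Restoring the actual value of $c(x)$ reweights both measures by the same function of $V_x$. This completes Step 1.

\emph{Step 2: pair correlations.} Let $W$ be a monomial in $S^1$ with $\mu^+(W)=\mu^-(W)$. Let $X$ be either $S^1_xS^1_y$ with $x\sim y$, or $V_x$. Multiplying the Boltzmann weight by $e^{tX}$ with $|t|<\beta$ preserves (\ref{mono}). For $X=V_x$ and $t<0$ this uses $V_x=1-(S^2_x)^2$. The smooth function
\[
t\mapsto\frac{\mu^+(We^{tX})}{\mu^+(e^{tX})}-\frac{\mu^-(We^{tX})}{\mu^-(e^{tX})}
\]
is thus nonnegative and vanishes at $t=0$. Its derivative there is zero, that is,
\begin{equation}
\mu^+(WX)-\mu^-(WX)=\mu^+(W)\,[\mu^+(X)-\mu^-(X)]. \label{cov}
\end{equation}

Take $X=S^1_xS^1_y$ and $W=V_x^n$. By polynomial approximation, (\ref{cov}) then holds for $W=w(V_x)$ with any continuous $w$. Choose a nonzero $w\ge0$ supported in $[0,\epsilon^2]$. Then $\mu^\pm(W)>0$, because the single-site densities are bounded below. Also $|X|\le\epsilon$ wherever $W\neq0$. So $|\mu^+(X)-\mu^-(X)|\le2\epsilon$ for every $\epsilon>0$, and the nearest-neighbour correlations agree.

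Now (\ref{cov}) shows that agreement on $W$ implies agreement on $WX$. Multiplying bond variables along a path from $x$ to $z$, we find that the measures agree on
\[
S^1_xS^1_z\prod_y\big[1-(1-V_y)^N\big],
\]
where $y$ runs over the inner sites of the path. Letting $N\to\infty$ gives agreement on $S^1_xS^1_z$. The argument for $S^2$ is the same.

\emph{Step 3: the energy.} The mean energy per site is a finite sum of terms $-\overline{\langle S^a_0S^a_y\rangle}$ and $-D\,\overline{1_{c(0)=a}\langle(S^a_0)^2\rangle}$. By Steps 1 and 2, each term is both a decreasing and an increasing limit of continuous functions of $\beta$. It is therefore continuous. Integrate the finite-volume energy over $\beta$ and pass to the limit by dominated convergence. This shows that the continuous function just obtained is $\partial(\beta f)/\partial\beta$.
\end{proof}

\section{Conclusions}

The ferromagnetic transition inferred from two- and five-loop series for the cubic RAM \cite{DFH,CPV} exists in the lattice model, for all $d\ge2$, $m\ge2$ and $0<D<\infty$. Three of our results agree with the RG picture of $m$ decoupled diluted Ising models. The ground states are labelled by $m$ independent signs. At strong anisotropy, the scale of each ordering temperature is fixed by the percolation of one colour alone. For $d=m=2$ there is no latent heat, and polarizing the boundary along one axis does not suppress the correlations along the other.

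Several questions remain open. We have not proved that the magnetization is continuous at $T_c$, nor that the exponents are those of the diluted Ising model. The temperature $T_0$ of Theorem \ref{T1} comes from rare regions and compactness, and for $D\ll J$ it is presumably far below $T_c$. The matching upper bound in (\ref{Tc}) is not established if $1/m$ equals a percolation threshold. Finally, our proofs use the reflection symmetry of each spin component at fixed disorder. Isotropically distributed axes lack this symmetry, so the other conclusion of Ref.~\cite{DFH} needs a different method.

\end{document}
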